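\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hs}{\mathcal{E}}
\newcommand{\bx}{\bm{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\sloppy
\title{Beyond the Elias Bound on the Bhattacharyya Distance of Codes for General Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the minimum Bhattacharyya distance of codes for an arbitrary discrete memoryless channel by combining Dalai's Elias--Lov\'asz bound with the classical-quantum method recently developed for the Hamming distance. For every channel and composition, the new bound is strictly smaller than Dalai's wherever the latter is finite and positive, except possibly at one rate. For non-negative representations it also bounds the reliability function, with no symmetry assumption on the channel. We deduce that the reliability function has infinite slope at rate zero for every channel with positive capacity and no zero-error capacity. We also improve the Dalai--Polyanskiy bound for odd cycles.
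\end{abstract}

\section{Introduction}
At low rates, the performance of a discrete memoryless channel (DMC) is described by its zero-error capacity $C_0$ and by its reliability function $E(R)$ just above $C_0$. Neither is known in general. Both depend on how close two codewords are forced to be, and the natural measure of closeness is the Bhattacharyya distance, which takes infinite values when $C_0>0$.

Dalai \cite{D14,D15} bounded this distance for all channels by joining the Elias argument to the theta function of Lov\'asz and Marton \cite{L,M}. Stronger results are known for cycles \cite{DP} and, above all, for the Hamming distance, where the linear programming bounds of \cite{MRRW} were improved in 2026 \cite{OAI,AG}. To our knowledge, Dalai's bound has remained the best one for general channels.

In this paper, we prove a bound (Theorem~\ref{th:main}) that contains both Dalai's and those of \cite{AG,ABCR}. It is strictly better than Dalai's for every channel (Theorem~\ref{th:strict}). Applied to $E(R)$, it shows that for every DMC with positive capacity and $C_0=0$ there is a $\gamma<1$ such that
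\[
E(R)\le E(0^+)-R^{\gamma}\quad\text{for all small }R
\]
(Theorem~\ref{th:low}). Thus the straight-line bound of Shannon, Gallager and Berlekamp \cite{SGB} is never tight at low rates. We knew of such a result only for special channels, such as those with binary input \cite{MO}. Finally, a variant of the construction improves the bound of \cite{DP} at every nontrivial distance (Theorem~\ref{th:cycle}).

\section{Elias Bounds and Their Successors}
An Elias bound restricts the code to a shell around a fixed sequence and averages over the pairs in that shell. Blahut \cite{B} averages the distance itself, which must be a squared Euclidean one. Dalai averages a positive semidefinite kernel dominated by $e^{-d/\rho}$, and so admits infinite distances. Passing from distance to error probability requires pairs with a symmetric joint type. For $C_0=0$, Ramsey arguments provide them \cite{SB,BD}, and a gap in \cite{B} was repaired in this way in \cite{BD}.

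The recent bounds for the Hamming distance attach a subspace to each codeword \cite{OAI} or, equivalently \cite{Barg}, send it through a classical-quantum channel. Alrabiah and Guruswami \cite{AG} showed that the Holevo information of this channel bounds the rate whenever the error probability of the pretty good measurement is below the relative distance. Their criterion was extended to constant compositions in \cite{ABCR}, and such channels were turned into linear programming certificates in \cite{GJL,S1}. For binary codes, Salmon \cite{S2} proved that they attain the exact rate of Delsarte's program.

We use these channels to put weights on the pairs in Dalai's average. Lemma~\ref{le:perron} is a form of the moving-subspace argument of \cite{OAI,GJL,S1} that works for any positive semidefinite kernel. The idea of multiplying a certificate by a Lov\'asz kernel comes from \cite{DP}. For the symmetric pairs we replace the Ramsey argument, which needs large cliques of close codewords, by Pringsheim's theorem.

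\section{$\vartheta(\rho,Q)$ and a Weighted Umbrella Bound}
Let $W$ be a DMC with input alphabet $\X$ of size $k$, and let
\[
d(x,x')=-\log\sum_y\sqrt{W(y|x)W(y|x')},
\]
extended additively to words. Results on distances use only that $d$ is symmetric, takes values in $[0,\infty]$ and vanishes on the diagonal. Its largest finite value is $d_{\max}$. For codes of rate at least $R$ and constant composition tending to $P$, let $d(R,P)$ and $E(R,P)$ be the largest upper limits of $d_{\min}/n$ and of $-\frac1n\log \mathsf P_{\rm e,max}$. Without the composition constraint we write $E(R)$.

Logarithms are natural, $h$ is the binary entropy, and $H(a)=-\tr a\log a$ for a distribution or a positive semidefinite matrix. A \emph{kernel} is a real symmetric matrix. We write $\circ$ for the entrywise product, $\ge$ for the entrywise order, $\succeq$ for the semidefinite order, and $\one$ for the all-ones kernel. Also, $\langle A,J\rangle=\sum A(x,x')J(x,x')$ and $A(v,v')=v^TAv'$.

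Given $Q$ and $\rho>0$, a \emph{representation of degree $\rho$} is a family of unit vectors $\psi_x$, indexed by the support of $Q$, with $|\langle\psi_x,\psi_{x'}\rangle|\le e^{-d(x,x')/\rho}$. A \emph{handle} is a unit vector $\xi$, and we put $f(x)=\langle\xi,\psi_x\rangle$. Then
\[
\vartheta(\rho,Q)=\min_{\psi,\xi}\sum_xQ(x)\log |f(x)|^{-2}.
\]
By changing phases and taking real parts of inner products, we may assume that the vectors are real and $f>0$. Their Gram matrix $K$ satisfies $K\succeq ff^T$.

A \emph{decomposition} $p$ of $P$ is a finite mixture $P=\sum_u\pi_uQ_u$. We identify it with the joint law $\pi_uQ_u(x)$, whose mutual information is $I(p)=H(P)-\sum_u\pi_uH(Q_u)$. The bound to be improved is the following; in \cite{D14}, $\pi=P$ and $Q_u=V(\cdot|u)$.

\begin{theorem}[Dalai \cite{D14,D15}]\label{th:dalai}
Let $\theta=\sum_u\pi_u\vartheta(\rho,Q_u)$. If $R>I(p)+\theta$, then $d(R,P)\le\rho\theta$.
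\end{theorem}

Let $T$ be a type class, or a product of type classes, so that a group of coordinate permutations acts transitively on it. A \emph{certificate of degree $\rho$} consists of invariant kernels $L\neq0$ and $K$ on $T$ and a number $\lambda>0$ such that
\begin{equation}\label{eq:cert}
L\ge0,\quad L\succeq0,\quad K\succeq\lambda L,\quad |K|\le L\circ e^{-d/\rho}.
\end{equation}
Its \emph{size} is $\Sigma=K(\bx,\bx)/(\lambda\bar L)$, where $\bar L$ is the mean entry of $L$. Tensor products of certificates are certificates, and both $\lambda$ and $\Sigma$ multiply.

\begin{lemma}\label{le:umbrella}
For a code $\mathcal C\subseteq T$ with $M$ words, the sum $\mathcal K$ of $K$ over $\mathcal C\times\mathcal C$ is positive. The diagonal contributes at most $\mathcal K\Sigma/M$ to it. The pairs with $d>\rho(t-\log\lambda)$ contribute at most $\mathcal Ke^{-t}$ in absolute value.
\end{lemma}
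\begin{IEEEproof}
The constant vector is an eigenvector of $L$, so $L\succeq\bar L\one$. Hence $\mathcal K\ge\lambda\sum_{\mathcal C\times\mathcal C}L\ge\lambda\bar LM^2$. The diagonal sum is $M\Sigma\lambda\bar L$, and the distant pairs have $|K|\le e^{-t}\lambda L$.
\end{IEEEproof}

We call $(r,\theta)$ \emph{admissible} for $Q$ at degree $\rho$ if the following holds for every $\eps>0$ and all types $Q_n\to Q$ with the support of $Q$. For large $n$, the type class of $Q_n$ has a certificate with $\Sigma\le e^{n(r+\eps)}$ and $\lambda\ge e^{-n(\theta+\eps)}$. The pair is \emph{positive} if these certificates can be chosen with $K\ge0$.

Taking $L=\one$ and a tensor power of a Gram matrix shows that $r=\theta=\vartheta(\rho,Q)$ is admissible. More generally, take any unit vectors that are orthogonal on the pairs at infinite distance, and let $\theta_0=\sum Q\log f^{-2}$. Scaling their Gram matrix by $e^{-d_{\max}/\rho}$ shows that
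\begin{equation}\label{eq:scaled}
(\theta_0,\ \theta_0+d_{\max}/\rho)
\end{equation}
is admissible at every degree $\rho$.

\section{Extension of the Bound}
\subsection{Constant Composition Codes}
We now construct better weights $L$. Let $S_n$, or the stabilizer of a word in $S_n$, act on the $n$-th tensor power of a fixed space. The \emph{level} of an isotypic component is the dimension of its irreducible representation. We use three standard facts (compare \cite{KW}).
\begin{itemize}
\item[(a)] The commutant has polynomial dimension. So the components of level at most $m$ span a space of dimension at most $\poly(n)m$.
\item[(b)] On the components of level at least $m$, an invariant $Y\succeq0$ has eigenvalues at most $\tr Y/m$.
\item[(c)] A state $\sigma_{x_1}\otimes\dots\otimes\sigma_{x_n}$ of entropy $n\bar H$ gives exponentially small weight to the components of the stabilizer of $\bx$ with level outside $[e^{n(\bar H-\eps)},e^{n(\bar H+\eps)}]$.
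\end{itemize}
Fact (c) follows from (a) and (b), because by Hoeffding's inequality all but an exponentially small weight lies on eigenvalues between $e^{-n(\bar H\pm\eps/2)}$.

Fix a finite-dimensional space $\Hs$ and a type class $T$. Operators on $(\mathbb C^{\X}\otimes\Hs)^{\otimes n}$ have blocks $\Psi_{\bx\bx'}$ acting on $\Hs^{\otimes n}$. Put $[\Psi](\bx,\bx')=\|\Psi_{\bx\bx'}\|_2^2$, and let $F\circ\Psi$ have blocks $F(\bx,\bx')\Psi_{\bx\bx'}$.

Let $\Pi_1$ project on the $S_n$-components of level at most $m_1$. Let $\Pi_2$ be block diagonal and zero outside $T$, with block at $\bx\in T$ projecting on the components of the stabilizer of $\bx$ of level at least $m_2$. Since $\Pi_2$ is invariant, it commutes with $\Pi_1$. Put $\Pi=\Pi_1\Pi_2$.

\begin{lemma}\label{le:perron}
Let $F\succeq0$ be an invariant kernel on $T$. Suppose that an invariant Hermitian $\Psi_0=\Pi\Psi_0\Pi\ne0$ satisfies $\langle F,[\Psi_0]\rangle\ge\lambda\|\Psi_0\|_2^2$. Then there is an invariant kernel $L\neq0$ on $T$ with $L\ge0$, $L\succeq0$,
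\[
F\circ L\succeq\lambda L,\qquad L(\bx,\bx)/\bar L\le\poly(n)\,m_1/m_2 .
\]
\end{lemma}
\begin{IEEEproof}
On the invariant Hermitian operators supported on $\Pi$, the map $\Psi\mapsto\Pi(F\circ\Psi)\Pi$ is self-adjoint, has quadratic form $\langle F,[\Psi]\rangle$, and preserves positive semidefiniteness. Replacing $\Psi=\Psi_+-\Psi_-$ by $\Psi_++\Psi_-$ therefore keeps the norm and does not decrease the form. So there is an eigenvector $\Psi\succeq0$ with eigenvalue at least $\lambda$.

The operator $F\circ\Psi\succeq0$ is supported on $\Pi_2$ and, being invariant, commutes with $\Pi_1$. Hence $F\circ\Psi\succeq\Pi(F\circ\Psi)\Pi\succeq\lambda\Psi$.

For $A,B\succeq0$ the matrix $\tr(A_{\bx\bx'}B_{\bx'\bx})$ is positive semidefinite, since its form at $c$ is $\tr(c^\dagger AcB)$, with $c$ acting diagonally. Take $L=[\Psi]$ and apply this with $B=\Psi$ and with $A=\Psi$ or $A=F\circ\Psi-\lambda\Psi$. We get $L\succeq0$ and $F\circ L\succeq\lambda L$.

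Finally, $\tr\Psi_{\bx\bx}=\tr\Psi/|T|$, so (b) gives $L(\bx,\bx)\le(\tr\Psi)^2/(|T|^2m_2)$. Also $|T|^2\bar L=\|\Psi\|_2^2\ge(\tr\Psi)^2/\operatorname{rank}\Pi_1$, and (a) concludes the proof.
\end{IEEEproof}

Consider now states $\sigma_x$ on $\Hs$, with average $\bar\sigma=\sum Q(x)\sigma_x$. Their Holevo information and the joint law of their pretty good measurement are
\begin{align*}
\chi&=H(\bar\sigma)-\textstyle\sum_xQ(x)H(\sigma_x),\\
J(x,x')&=Q(x)Q(x')\tr(\sigma_x\bar\sigma^{-1/2}\sigma_{x'}\bar\sigma^{-1/2}).
\end{align*}
On the support of $Q$, choose a function $g>0$ and kernels $N,F,K$, where $N$ has unit diagonal, such that
\begin{equation}\label{eq:data}
\begin{gathered}
N\ge0,\quad N\succeq gg^T,\quad F>0,\quad F\succeq0,\\
K\succeq N\circ F,\qquad |K|\le N\circ e^{-d/\rho}.
\end{gathered}
\end{equation}

\begin{proposition}\label{pr:cq}
With the entrywise logarithm, the pair
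\begin{equation}\label{eq:cq}
\theta=-\langle\log F,J\rangle,\qquad r=\chi+\theta+\sum_xQ(x)\log g(x)^{-2}
\end{equation}
is admissible. It is positive if $K\ge0$.
\end{proposition}
\begin{IEEEproof}
Let $V$ be the block row $(\sqrt{Q(x)\sigma_x})_x$ and let $\omega=V^\dagger V$. Since $VV^\dagger=\bar\sigma$, we have $H(\omega)=H(\bar\sigma)$ and $\sqrt\omega=V^\dagger\bar\sigma^{-1/2}V$. Hence $[\sqrt\omega]=J$. Thus $J\succeq0$, and as its marginals are $Q$, Cauchy--Schwarz gives $J\succeq QQ^T$.

Let $T$ be the class of $Q_n$ and let $D$ project on the blocks in $T$. Put $\Phi=\sqrt\omega^{\otimes n}$, $m_1=e^{n(H(\bar\sigma)+\eps)}$ and $m_2=e^{n(\sum Q(x)H(\sigma_x)-\eps)}$. The diagonal blocks of $\omega$ are $Q(x)\sigma_x$. By (c), both $\tr(1-\Pi_1)\omega^{\otimes n}$ and $\tr(D-\Pi_2)\omega^{\otimes n}$ are exponentially small. So $\Psi_0=\Pi\Phi\Pi$ is exponentially close to $D\Phi D$ in the norm $\|\cdot\|_2$, whereas
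\[
\|D\Phi D\|_2^2=J^{\otimes n}(T\times T)\ge Q^{\otimes n}(T)^2=e^{-o(n)}.
\]
The pairs with $F^{\otimes n}<e^{-n(\theta+\eps)}$ have exponentially small probability under $J^{\otimes n}$. They therefore carry a vanishing fraction of $[\Psi_0]$, and Lemma~\ref{le:perron} applies to $F^{\otimes n}$ with $\lambda=\frac12e^{-n(\theta+\eps)}$.

By \eqref{eq:data}, the kernels $N^{\otimes n}\circ L$ and $K^{\otimes n}\circ L$ form a certificate with this $\lambda$. The first has mean at least $\bar L\prod_xg(x)^{2nQ_n(x)}$, and the second has diagonal at most $L(\bx,\bx)$. This gives the stated size.
\end{IEEEproof}

The estimate above uses only the typical pairs. At bounded degree we will also need one that exploits the atypical pairs. Take a representation with Gram matrix $K$, and suppose that
\begin{equation}\label{eq:feature}
K\succeq ff^T\circ(\one+s\varphi\varphi^T),
\end{equation}
where $s>0$ and $\varphi$ has mean $0$ and variance $1$ under $Q$. For $0<b\le w<1/2$, put
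\begin{align*}
Q'&=(1-w-b)Q+(w+b)\varphi^2Q,\\
\zeta&=w\,h\Big(\frac bw\Big)+(1-w)\,h\Big(\frac b{1-w}\Big)+2b\log s .
\end{align*}

\begin{proposition}\label{pr:tilt}
The pair $\theta=\sum_x Q'(x)\log f(x)^{-2}-\zeta$, $r=\theta+h(w)$ is admissible for $Q'$.
\end{proposition}
\begin{IEEEproof}
Let $T$ have type tending to $Q'$, and let $l=\lfloor wn\rfloor$, $j=\lfloor bn\rfloor$. For $U\subseteq\{1,\dots,n\}$ put $\varphi_U(\bx)=\prod_{i\in U}\varphi(x_i)$. The vectors $\varphi_U\sqrt{Q^{\otimes n}}$ are orthonormal. Let $\Psi_0$ be the compression to $T$ of the projector on those with $|U|=l$. Its rank and $\|\Psi_0\|_2^2$ are at most $\binom nl$. So $\Psi_0=\Pi\Psi_0\Pi$ for $\Hs=\mathbb C$, $m_1=\binom nl$ and $m_2=1$. Moreover,
\begin{multline*}
\big\langle(\one+s\varphi\varphi^T)^{\otimes n},[\Psi_0]\big\rangle\\
=\sum_{|U|=|U'|=l}\ \sum_{Y}s^{|Y|}\Big(\sum_{\bx\in T}Q^{\otimes n}\varphi_U\varphi_{U'}\varphi_Y\Big)^2 .
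\end{multline*}
Keep only the $\binom nl\binom lj\binom{n-l}j$ terms with $|U\setminus U'|=j$ and $Y=U\triangle U'$. In each, the inner sum is the probability of $T$ when $l+j$ letters are drawn from $\varphi^2Q$ and the others from $Q$. By the choice of $Q'$, this is $e^{-o(n)}$.

Lemma~\ref{le:perron} thus applies to the $n$-th tensor power of the right side of \eqref{eq:feature}, with $\lambda=e^{-n\theta-o(n)}$. The certificate consists of $L$ and $K^{\otimes n}\circ L$.
\end{IEEEproof}

\subsection{The Elias Step}
To treat error probabilities together with distances, put
\[
\mu_{x,x'}(t)=-\log\sum_yW(y|x)^{1-t}W(y|x')^t
\]
and $\alpha(x,x')=\mu'_{x,x'}(1/2)$, with $\alpha=0$ where $d=\infty$. The matrix $\alpha$ is antisymmetric, and we extend it additively to words. By the two-codeword bound of \cite{SGB}, distinct codewords at finite distance satisfy $-\log\mathsf P_{\rm e,max}\le\sup_{0<t<1}\sum_i\mu_{x_i,x_i'}(t)+O(\sqrt n)$. As $\mu$ is concave in $t$,
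\begin{equation}\label{eq:sgb}
-\log\mathsf P_{\rm e,max}\le d(\bx,\bx')+\tfrac12|\alpha(\bx,\bx')|+O(\sqrt n).
\end{equation}

We say that a sequence of codes has \emph{profile} $(\pi_u,Q_u)$ if the coordinates are split into a fixed number of classes, with relative sizes tending to $\pi_u$, and all words have on class $u$ a common composition tending to $Q_u$. In the next lemma, each class may carry its own distance.

\begin{lemma}\label{le:pair}
Let $(r_u,\theta_u)$ be admissible for $Q_u$ at a common degree $\rho$, and let $\eps>0$. Consider codes with profile $(\pi_u,Q_u)$ and rate at least $R>\sum\pi_ur_u$. For large $n$ they contain distinct words at distance at most $n(\rho\sum\pi_u\theta_u+\eps)$. If the admissible pairs are positive, these words can be chosen with $|\alpha(\bx,\bx')|\le\eps n$.
\end{lemma}
\begin{IEEEproof}
Only $o(n)$ symbols of a word lie in a class with $\pi_u=0$ or outside the support of their $Q_u$. Fix their positions and values, losing a factor $e^{o(n)}$, and delete these coordinates. Apply Lemma~\ref{le:umbrella} to the tensor product of the certificates, with $t$ a small multiple of $n$. All but a vanishing fraction of $\mathcal K$ comes from distinct words at the stated distance. This proves the first claim.

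If $K\ge0$, then $\nu=K/\mathcal K$ is a probability law on pairs of codewords, and $\nu\succeq0$. Define
\[
z(\bx,\bx')=1+\frac{\|\alpha\|}{n}\,\#\{j:x_j=x_j'\}+\frac{\mathrm i}{n}\alpha(\bx,\bx'),
\]
where $\|\alpha\|$ is the operator norm on $\mathbb C^{\X}$. The Hermitian matrix $z-\one$ is positive semidefinite. By the Schur product theorem so is $z^m-\one$, the power being entrywise. Hence $\mathbb E_\nu z^m\ge1$ for all $m$.

Suppose that the second claim fails for infinitely many $n$. Then a weak limit $\bar\nu$ of the laws of $z$ has compact support in $|\operatorname{Im}z|\ge\eps$. The function $\int(1-yz)^{-1}d\bar\nu(z)$ is therefore analytic in $y$ near the whole real axis. But its Taylor coefficients at $0$ are all at least $1$, so by Pringsheim's theorem it has a singularity on the positive axis. This is a contradiction.
\end{IEEEproof}

Now take a code of composition $P_n\to P$, and joint types $p_n\to p$ with marginal $P_n$. Split the coordinates at random into classes of the sizes prescribed by $p_n$. Each codeword has joint type $p_n$ with probability $e^{-nI(p)+o(n)}$. So some subcode of rate $R-I(p)-o(1)$ has profile $(\pi_u,Q_u)$. Lemma~\ref{le:pair} and \eqref{eq:sgb} now give our bound.

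\begin{theorem}\label{th:main}
Let $p$ be a decomposition of $P$. For each $u$, let $(r_u,\theta_u)$ be admissible for $Q_u$ at degree $\rho$, for instance a pair given by \eqref{eq:scaled}, \eqref{eq:cq} or Proposition~\ref{pr:tilt}. If $R>I(p)+\sum_u\pi_ur_u$, then
\[
d(R,P)\le\rho\sum_u\pi_u\theta_u .
\]
If the pairs are positive, the same bound holds for $E(R,P)$.
\end{theorem}

\begin{remark}
Taking $N=\one$, $g=1$, $F=ff^T$ and equal states in \eqref{eq:cq} recovers Theorem~\ref{th:dalai}.
\end{remark}

\begin{remark}\label{re:euclid}
Let $\tilde d$ be a finite kernel of negative type, meaning that $\tilde d(v,v)\le0$ whenever $\sum v(x)=0$. Suppose that $\tilde d\ge d$ wherever $N>0$. By Schoenberg's theorem, $F=e^{-\tilde d/\rho}$ and $K=N\circ F$ satisfy \eqref{eq:data}, and $\rho\theta=\langle\tilde d,J\rangle$. Taking $Q=P$ and $\rho\to\infty$, we find that
\[
R>\chi+\sum P\log g^{-2}\ \Longrightarrow\ d(R,P),\,E(R,P)\le\langle\tilde d,J\rangle .
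\]
Here the infinite distances cost only rate. For $N=\one$ and $\tilde d=d$, commuting states give Blahut's bound, and the Hamming distance gives the criterion of \cite{AG,ABCR}.
\end{remark}

\section{An Analysis of the Bound}
\subsection{Comparison with the Elias Bound}
Let $D(R,P)$ be the infimum of the bounds of Theorem~\ref{th:dalai} over all $\rho>0$ and all decompositions. Let $I_0(P)$ be the least $I(p)$ over decompositions in which no $Q_u$ has in its support two symbols at infinite distance. This is K\"orner's graph entropy, and it is zero when $C_0=0$.

\begin{theorem}\label{th:strict}
If $0<D(R,P)<\infty$ and $R\ne I_0(P)$, then Theorem~\ref{th:main} gives $d(R,P)<D(R,P)$.
\end{theorem}
\begin{IEEEproof}
Write $D=D(R,P)$. For a choice of parameters in Theorem~\ref{th:main}, call $I(p)+\sum\pi_ur_u$ its \emph{rate} and $\rho\sum\pi_u\theta_u$ its \emph{value}. Both are affine under mixing of choices of the same degree.

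\emph{A fixed decomposition.} Take choices $(\rho_j,p_j)$ in Theorem~\ref{th:dalai} with rate below $R$ and value tending to $D$. By Carath\'eodory's theorem, $k+2$ components suffice. Along a subsequence, $p_j\to p$ and $\rho_j\to\rho_*\in(0,\infty]$; the limit is positive because each value is at most $\rho_jR$. Entrywise, $p\le(1+o(1))p_j$, and the terms $\log f^{-2}$ are non-negative. Hence $\theta^{(j)}=\sum\pi_u\vartheta(\rho_j,Q_u)$, computed at $p$, satisfies
\[
\rho_j\theta^{(j)}\le D+o(1),\qquad I(p)+\theta^{(j)}\le R+o(1).
\]

\emph{Trading value for rate.} There are $R_0<R$ and $D_0<\infty$ such that each degree $\rho_j$ has a choice of rate at most $R_0$ and value at most $D_0$. If $\rho_*<\infty$, use \eqref{eq:scaled} with the decomposition and the vectors of the first term of the sequence. If $\rho_*=\infty$, then $\theta^{(j)}\to0$. Since orthogonal vectors have $f(x)^2+f(x')^2\le1$, no $Q_u$ contains a pair at infinite distance. So $I_0(P)\le I(p)\le R$, and by hypothesis $I_0(P)<R$. Use \eqref{eq:scaled} with a decomposition attaining $I_0(P)$ and all vectors equal to the handle.

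Suppose that some degree $\rho_j$ has a choice of rate at most $R+\eta$ and value at most $D-\Delta\ge0$. Mix in the previous choice with weight $\eta/(R-R_0)$. The rate falls below $R$, and the value is at most $D-\Delta+\eta D_0/(R-R_0)$. It is therefore enough to make $\eta$ small and $\Delta/\eta$ large.

This is immediate if $\rho_j\theta^{(j)}\le D/2$ infinitely often. Otherwise, along a subsequence, a fixed component $Q=Q_u$ has $\vartheta(\rho_j,Q)\ge D/(2\rho_j)$.

\emph{A feature of the representation.} Take optimal $\psi_x$ and $\xi$ for $Q$, and put $y_x=\psi_x/f(x)-\xi$. These vectors are orthogonal to $\xi$, so
\[
K(x,x')=f(x)f(x')(1+\langle y_x,y_{x'}\rangle).
\]
Optimality of $\xi$ gives $\sum Q(x)y_x=0$. Also
\[
\textstyle\sum Q(x)\|y_x\|^2=\sum Q(x)(f(x)^{-2}-1)\ge\vartheta(\rho_j,Q).
\]
Projecting the $y_x$ on the top eigenvector of their covariance gives \eqref{eq:feature} with $s=D/(2k\rho_j)$. Here $\varphi^2\le B$, where $1/B$ is the least positive mass of $Q$.

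Replace the component $(\pi_u,Q)$ by the law $Q'$ of Proposition~\ref{pr:tilt}, with weight $\pi'=\pi_u/(1+2wB)$. Split the remainder $\pi_uQ-\pi'Q'\ge0$ into point masses, for which $(0,0)$ is admissible. This changes $I(p)$ by $O(w)$, uniformly in $j$. The value falls by at least $\pi'\rho_j\zeta$, and the rate rises by at most $\pi'(h(w)-\zeta)+O(w)$.

If $\rho_*<\infty$, take $b=w$. Then $\zeta=w\log(1/w)+O(w)$. For large $j$ we get $\eta=O(w)$, while $\Delta$ is of order $w\log(1/w)$.

If $\rho_*=\infty$, take $b=s\sqrt{w(1-w)}$. For fixed $w$ and $j\to\infty$ we have $\zeta=2b+O(b^2/w)$. For large $j$ we get $\eta=O(w\log(1/w))$, while $\Delta$ is of order $\sqrt w$.

In both cases $\Delta/\eta\to\infty$ as $w\to0$.
\end{IEEEproof}

\subsection{Channels without a Zero-Error Capacity}
Assume that $d$ is finite and not identically zero. By \cite{SGB}, $E(0^+)=E_0:=\max_Qd(Q,Q)$, and the expurgated bound \cite{G} gives $E(R)\ge E_0-O(\sqrt R)$. The straight-line bound and Blahut's bound only decrease linearly near $R=0$. In this subsection, $c$ and $C$ denote positive constants that depend only on $d$, and $\tau(R)=\sqrt{R/\log(1/R)}$.

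\begin{lemma}\label{le:weak}
Let $A_u\succeq0$ have entries bounded by $C$, and put $s_u=\sum_xQ_u(x)A_u(x,x)$. Let $R$ be small and $\eps>0$. For large $n$, codes of rate $R-o(1)$ and profile $(\pi_u,Q_u)$ contain distinct words with $|\alpha(\bx,\bx')|\le\eps n$ and
\[
\frac1n\sum_iA_{u(i)}(x_i,x_i')\ge c\,\tau(R)\sum_u\pi_us_u^{3/2}-\eps ,
\]
where $u(i)$ is the class of coordinate $i$.
\end{lemma}
\begin{IEEEproof}
Fix $u$ and write $A_u(x,x')=\langle v_x,v_{x'}\rangle$. Projecting on a suitable direction gives $A_u\succeq\varphi\varphi^T$ with $m:=\sum Q_u\varphi^2\ge s_u/k$. Take the pure states with vectors $(\sqrt{1-t^2\varphi(x)^2},\,t\varphi(x))$. Then $\chi\le h(t^2m)<R/2$ for $t=c\,\tau(R)$.

Let $X=\sum Q_u(x)\varphi(x)\sigma_x$ and $Y=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. We have $\tr XY\ge tm$. The second row of $\bar\sigma^{1/2}$ has norm $t\sqrt m$, so $\tr(\bar\sigma^{1/2}Y\bar\sigma^{1/2}Y)\le4t\sqrt m$. By Cauchy--Schwarz,
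\[
\langle A_u,J\rangle\ge\tr(\bar\sigma^{-1/2}X\bar\sigma^{-1/2}X)\ge tm^{3/2}/4 .
\]
Now apply Lemma~\ref{le:pair} with the distance $\|v_x-v_{x'}\|^2$ on class $u$, using the positive pairs of Remark~\ref{re:euclid} with $N=\one$ and $\rho$ large. The sum of the $\|v_{x_i}\|^2$ is fixed by the profile, so the bound on the distance is the stated bound on the inner product.
\end{IEEEproof}

The lemma handles positive semidefinite kernels. For a general channel, $G=E_0\one-d$ is only \emph{copositive}: $G(v,v)\ge0$ for $v\ge0$. We will show that on a nearly optimal code $G$ is bounded below by a positive semidefinite kernel, up to a small error.

\begin{theorem}\label{th:low}
For every DMC with positive capacity and $C_0=0$ there is a $\gamma<1$ such that $E(R)\le E_0-R^\gamma$ for all small $R>0$. If $d$ is of negative type, then $E(R)\le E_0-c\,\tau(R)$ for all small $R>0$.
\end{theorem}
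\begin{IEEEproof}
All kernels in this proof are extended additively to words. Suppose that $E(R)>E_0-\eta$, with $\eta$ small. By \eqref{eq:sgb} there are $\eps_0>0$ and a sequence of codes of rate at least $R$ in which distinct words satisfy
\begin{equation}\label{eq:hyp}
|\alpha(\bx,\bx')|\le\eps_0n\ \Longrightarrow\ G(\bx,\bx')\le\eta n .
\end{equation}

Let first $d$ be of negative type. Take a maximizer $Q^*$ of $d(Q,Q)$ and put $\ell=GQ^*\ge0$. The kernel $A(x,x')=G(x,x')-\ell(x)-\ell(x')$ is positive semidefinite. Pass to subcodes with composition tending to some $Q$, and put $\bar\ell=\sum Q\ell$. Lemma~\ref{le:weak} and \eqref{eq:hyp} give $\eta\ge2\bar\ell+c\,\tau(R)(E_0-2\bar\ell)^{3/2}$. Hence $\eta\ge c\,\tau(R)$, as claimed. We turn to general $d$.

\emph{Step 1: refinement.} Take a partition of the coordinates into boundedly many classes, and a subcode larger than a suitable power of $n$. We claim that there are a refinement into boundedly many classes and a fraction $1/\poly(n)$ of the subcode, with constant compositions $Q_u$ on the classes, such that
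\begin{equation}\label{eq:refine}
\textstyle\sum_u\pi_uG(Q_u,Q_u)\le2\eta .
\end{equation}
The bounds here may depend on $\eta$ and $\eps_0$, but not on $n$.

This is a wringing argument \cite{Ahl}. Keep the words with the most frequent list of compositions. Pick one of them, $\bx$, split every class according to the symbols of $\bx$, and repeat. In each round, $\sum\pi_uH(Q_u)$ drops by the empirical mutual information, given the class, between $\bx$ and any surviving $\bx'\ne\bx$. Within boundedly many rounds, some drop is as small as we wish. By Pinsker's inequality, the joint type of that pair is then close to the symmetric law $\sum\pi_uQ_uQ_u^T$. So \eqref{eq:hyp} gives \eqref{eq:refine} for the partition preceding that round.

\emph{Step 2: zeros of $G$.} Call a nonempty $S\subseteq\X$ \emph{null} if it is the support of some $z\ge0$ with $G(z,z)=0$, and fix one such $z=z_S$. Perturbing $z$ shows that $G_{SS}\succeq0$, that $Gz\ge0$, and that $S'=\{x:(Gz)(x)=0\}$ contains $S$. If $y$ is in the null space of $G_{SS}$, then $z\pm ty$ are also non-negative zeros for small $t$, so $Gy$ vanishes on $S'$.

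We can therefore write $G=A+B$ on $S'\times S'$, where $A=G_{S'S}G_{SS}^{+}G_{SS'}\succeq0$ and the Schur complement $B$ is supported on $(S'\setminus S)^2$. The kernel $B$ is copositive. Indeed, for $v\ge0$ on $S'\setminus S$, the vector $v'=v-G_{SS}^+G_{SS'}v+tz$ is non-negative for large $t$, and $G(v',v')=B(v,v)$. Extending $A$ and $B$ by zero, we have
\begin{equation}\label{eq:split}
|G-A-B|(x,x')\le C(1_{x\notin S'}+1_{x'\notin S'}).
\end{equation}

If $S$ is not null and $v\ge0$ has support $S$ and least positive entry $m$, then $G(v,v)\ge cm^2$. To see this, suppose first that $G_{SS}$ has a negative eigenvalue. Take a unit eigenvector $y$ for it with $G(v,y)\le0$, and apply copositivity to $v+my$. Otherwise $G_{SS}\succeq0$, its null space contains no strictly positive vector, and so $v$ is at distance at least $m$ from that space.

\emph{Step 3: scales.} Apply Step 1 to the code, and put $m_j=\eta^{4^{j-k}/5}$ for $1\le j\le k+1$. Each $Q_u$ has a mass above $m_1$. So for some $j=j(u)\le k$ it has no mass in $[m_j^4,m_j)$. Let $S_u=\{x:Q_u(x)\ge m_j\}$, so that $Q_u(S_u^c)\le km_j^4$.

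If $S_u$ is not null, Step 2 gives $G(Q_u,Q_u)\ge cm_j^2\ge c\eta^{2/5}$. By \eqref{eq:refine}, such classes have total weight at most $C\eta^{3/5}$. On them we put $A_u=B_u=0$.

If $S_u$ is null, let $A_u,B_u,S_u'$ be as in Step 2. Copositivity applied to $Q_u-cm_jz_{S_u}\ge0$ gives
\begin{equation}\label{eq:outside}
Q_u(\X\setminus S_u')\le C\,G(Q_u,Q_u)/m_j .
\end{equation}
By \eqref{eq:refine}, \eqref{eq:split} and \eqref{eq:outside}, all pairs of the subcode satisfy
\[
G(\bx,\bx')\ge A(\bx,\bx')+B(\bx,\bx')-C\eta^{3/5}n .
\]

\emph{Step 4: removing $B$.} Call a pair \emph{bad} if $B(\bx,\bx')<-C_1m_1^{3/2}\sqrt\eta\,n$, with $C_1$ a large constant. We claim that each $\bx$ has only polynomially many bad partners.

Otherwise, apply Step 1 to these partners, starting from the present classes split according to $\bx$. We obtain classes $v$, of weight $\pi_v$, on which $\bx$ has a constant symbol $x_v$ and the partners have a composition $Z_v$. They satisfy $\sum\pi_vG(Z_v,Z_v)\le2\eta$. Copositivity gives
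\[
B(x_v,Z_v)\ge-\sqrt{B(x_v,x_v)B(Z_v,Z_v)},
\]
and $B(x_v,x_v)=0$ if $x_v\in S_u$.

Consider the $v$ lying in classes $u$ with $S_u$ null and with a given index $j$. Among them, those with $x_v\notin S_u$ have weight at most $km_j^4$. The $Z_v$ average to $Q_u$ within class $u$, and $A_u\succeq0$. So \eqref{eq:split} and \eqref{eq:outside} bound the sum of their $\pi_vB(Z_v,Z_v)$ by $C\eta/m_j$. By Cauchy--Schwarz, they contribute at least $-C\sqrt{m_j^3\eta}$ to $B(\bx,\bx')/n$. Summing over $j$ contradicts badness and proves the claim.

A greedy choice now keeps a fraction $1/\poly(n)$ of the words and no bad pair. With $\beta=\frac3{10}4^{1-k}$, all remaining pairs satisfy
\[
G(\bx,\bx')\ge A(\bx,\bx')-C\eta^{1/2+\beta}n .
\]

\emph{Step 5.} Pass to a subsequence on which the profile converges and the $A_u$ are fixed. The classes with null $S_u$ have weight at least $1/2$. On them $s_u\ge E_0/2$, since $A_u(x,x)=E_0$ for $x\in S_u$. Lemma~\ref{le:weak} and \eqref{eq:hyp} give $\tau(R)\le C\eta^{1/2+\beta}$. For any $\gamma\in(1/(1+2\beta),1)$, this fails when $\eta=R^\gamma$ and $R$ is small.
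\end{IEEEproof}

For distances of negative type, which are those of the non-negative definite channels of \cite{B}, this determines $E_0-E(R)$ up to a factor $O(\sqrt{\log(1/R)})$.

\subsection{Cycles and Regular Graphs}
Suppose that distinct symbols are at distance $1$ or $\infty$. Let the pairs at distance $1$ form a regular graph with adjacency matrix $A$, degree $\Delta\ge1$ and least eigenvalue $-\tau$. Up to scaling, typewriter channels give the cycles. Put $\bar q=\Delta/\tau\ge1$ and $q=1+\bar q$. Dalai and Polyanskiy \cite{DP} relate this problem to a Hamming scheme with the non-integer alphabet size $q$. We make their certificate matrix-valued.

\begin{theorem}\label{th:cycle}
Let $a,b\succeq0$ be nonzero matrices with $\tr(a+b)=1$, and let $w=\tr b$. If
\[
\delta>\delta_0:=1-\tfrac1q\tr\big(\sqrt a+\sqrt{\bar qb}\big)^2,
\]
then codes of minimum distance at least $\delta n$ have asymptotic rate at most
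\[
\log(k/q)+w\log\bar q+H(a)+H(b)-H(a+b).
\]
\end{theorem}
\begin{IEEEproof}
Let $\xi\in\{0,1\}^n$ mark the positions where two words differ. Put $e(0)=\sqrt{\bar q}$, $e(1)=-1/\sqrt{\bar q}$ and $e_U(\xi)=\prod_{i\in U}e(\xi_i)$. Let $\mathcal P$ be the cone generated by the $e_U$. Since $e^2=1+(\sqrt{\bar q}-1/\sqrt{\bar q})e$, this cone is closed under products, and the constant term of $e_Ue_{U'}$ is $1_{U=U'}$.

The kernel $N=I+A/\tau$ satisfies $N\succeq(q/k)\one$ and $N\circ e=\sqrt{\bar q}(I-A/\Delta)\succeq0$. So every $\ell\in\mathcal P$ with constant term $\ell_\emptyset$ satisfies
\begin{equation}\label{eq:cone}
N^{\otimes n}\circ\ell\succeq\ell_\emptyset(q/k)^n\one .
\end{equation}
Multiplication by $1-\xi_i$ acts on the basis $(1,e(\xi_i))$ by the non-negative matrix $\frac1q\left(\begin{smallmatrix}1&\sqrt{\bar q}\\ \sqrt{\bar q}&\bar q\end{smallmatrix}\right)$. Let $\mathcal T$ be the average of these $n$ actions on coefficient families $(\Psi_U)$. It is self-adjoint and has norm $1$.

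Let $a,b$ act on $\Hs$. Let $\Hs'\subseteq\Hs^{\otimes n}$ be the sum of the $S_n$-components of level at least $m_2=e^{n(H(a+b)-\eps)}$. If $\big||U|-wn\big|\le n^{2/3}$, let $\Pi_U$ project on the components in $\Hs'$ of the stabilizer of $U$ with level at most $m_1=e^{n(H(a)+H(b)-h(w)+\eps)}$. Otherwise let $\Pi_U=0$.

Consider $S_n$-equivariant families of Hermitian operators $\Psi_U=\Pi_U\Psi_U\Pi_U$. The family with tensor factors $\sqrt b$ on $U$ and $\sqrt a$ elsewhere has norm $1$ and Rayleigh quotient $1-\delta_0$ for $\mathcal T$. By (c), compressing it by the $\Pi_U$ changes it by $o(1)$ in norm. Also, $(\mathcal T\Psi)_U$ always commutes with $\Pi_U$. As in Lemma~\ref{le:perron}, we obtain a nonzero family $\Psi_U\succeq0$ with $(\mathcal T\Psi)_U\succeq(1-\delta_1)\Psi_U$ for all $U$, where $\delta_1\le\delta_0+o(1)$.

Put $\Psi(\xi)=\sum_Ue_U(\xi)\Psi_U$ and $\ell(\xi)=\tr\Psi(\xi)^2\ge0$. Then $\ell\in\mathcal P$ and $\ell_\emptyset=\sum\|\Psi_U\|_2^2$. Moreover,
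\[
(\delta_1-|\xi|/n)\,\ell=\tr\big[(\mathcal T\Psi-(1-\delta_1)\Psi)(\xi)\,\Psi(\xi)\big]\in\mathcal P .
\]
Let $L=N^{\otimes n}\circ\ell$, which is non-negative and vanishes at infinite distance. For a code of $M$ words, \eqref{eq:cone} gives $\sum L\,(\delta_1-|\xi|/n)\ge0$, the sum being over pairs of codewords. Hence, for large $n$,
\[
\delta M\ell(0)\ge(\delta-\delta_1)\sum L\ge(\delta-\delta_1)M^2\ell_\emptyset(q/k)^n .
\]
Finally, $\Psi(0)\succeq0$ is $S_n$-invariant. By (b) and Cauchy--Schwarz,
\[
\ell(0)\le\frac{(\tr\Psi(0))^2}{m_2}\le\frac{\ell_\emptyset}{m_2}\sum_U\bar q^{\,|U|}\operatorname{rank}\Pi_U .
\]
By (a), the last sum is at most $m_1e^{n(h(w)+w\log\bar q)+o(n)}$.
\end{IEEEproof}

Scalar $a,b$ give the bound of \cite{DP}. Following the mixed-qubit idea of \cite{AG}, take instead $a,b$ of rank one, along unit vectors with squared overlap $1-t$. Then
\[
\delta_0=1-\tfrac1q\big(1-w+\bar qw+2(1-t)\sqrt{\bar qw(1-w)}\big),
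\]
and the rate is $\log(k/q)+w\log\bar q+h(w)-h(y)$, where $y(1-y)=w(1-w)t$. For $0<w<\bar q/q$, a change of order $t$ in $w$ restores $\delta_0$, while $h(y)$ is of order $t\log(1/t)$. So the bound of \cite{DP} is strictly improved at every $0<\delta<1-1/q$.

For the pentagon, $q=\sqrt5$. At $\delta=1/4$, the choice $w=0.105$, $t=0.043$ bounds the rate by $1.1366$ nats. The bound of \cite{DP} is $1.1408$. Restricting the code to a binary cube and using the optimal linear programming bound of \cite{S2} gives $1.1586$.

\subsection{Complexity and Limitations}
Every choice of parameters in Theorem~\ref{th:main} gives a valid bound that is easy to evaluate. The optimization over them is not convex, and we have no bound on the dimension of the states.

For the Hamming distance we recover the bounds of \cite{AG,ABCR} and claim no improvement. For binary codes, \cite{S2} shows that no argument within Delsarte's program can give one. We have not proved a corresponding optimality statement for general channels. We also do not know whether the exceptional rate in Theorem~\ref{th:strict} can be removed, whether $K\ge0$ is needed for the bound on $E(R,P)$, or whether $\gamma$ can be taken arbitrarily close to $1/2$ for every channel.

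\end{document}
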